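\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bir}{\mathsf{b}}
\newcommand{\dea}{\mathsf{d}}
\newcommand{\dt}{\mathsf{x}}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

\title{Local signs for the scanning algorithm in odd Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Sch\"utz's scanning algorithm for odd Khovanov homology is well defined and correct. The white regions of a checkerboard colouring attach a sign to every chronological cobordism. Rescaling by these signs turns all commutation relations into the Koszul rule for a local parity, and turns the mapping cone of the algorithm into a tensor product. The proof compares only two moves at a time, and does not use the enumeration of cubes by Ozsv\'ath, Rasmussen, and Szab\'o.
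\end{abstract}

\maketitle

\section{Introduction}

Bar-Natan's scanning algorithm \cite{BN07} computes Khovanov homology \cite{Kho00} one crossing at a time. It tensors the complex of a tangle \cite{BN05} with the complex of the next crossing, and simplifies the result before moving on. In the odd Khovanov homology of Ozsv\'ath, Rasmussen, and Szab\'o \cite{ORS13} the signs obstruct this procedure. Whether two saddles commute or anticommute depends on how their strands are connected in the rest of the diagram.

Sch\"utz \cite{Sch22} overcame this problem using Putyra's chronological cobordisms \cite{Put14}, with relations that depend on a closure of the tangle. He adds a crossing by taking the mapping cone of a natural transformation between two functors $F$ and $G$, where $G$ involves signs read off from the closure. The theorem on which the algorithm rests, \cite[Thm.~6.1]{Sch22}, says that $G$ is well defined and that the transformation is natural. Its proof goes through the relations and tracks when the new saddle changes between a merge and a split. The central case involves three saddles. It is settled by \cite[Lm.~2.1]{ORS13}, which is proved by listing the planar configurations of three arcs and counting the types of faces in each. The output of the algorithm is then matched with a sign assignment built from a chain contraction of the hypercube.

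Our aim is to replace these arguments by one calculation on a square, Lemma~\ref{lm:square}. By orienting the free abelian group on the white regions, we define a sign $\lambda(W)$ for each cobordism $W$. Once every $W$ is multiplied by $\lambda(W)$, the relations see nothing of the closure except the colours. The functor $G$ then becomes gluing with a Koszul sign, which is well defined because the relations are local. No configuration of three arcs has to be examined.

We obtain Sch\"utz's theorem for his own categories and functors (Theorem~\ref{thm:main}), and the correctness of his algorithm (Theorem~\ref{thm:algorithm}). We also obtain a version of the algorithm that uses a tensor product, and a closed formula for a sign assignment. The only results we quote are Gaussian elimination and the fact that odd Khovanov homology is independent of the choices in its definition. We do not revisit the applications to torus links and concordance given in \cite{Sch22}.

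Extensions of the odd theory to tangles have been constructed by Naisse and Putyra \cite{NP20} and by Vaz \cite{Vaz20}. Closest to our point of view is the work of Schelstraete and Vaz \cite{SV23}, who recover odd Khovanov homology from a super tensor product of complexes of $\mathfrak{gl}_2$-foams, with one kind of saddle even and the other odd. The idea of a local parity for saddles, and of a tensor product signed by it, is due to them. They work in a different category and rely on a basis theorem proved by rewriting methods \cite{Sch25}. Here the parity comes from an explicit rescaling of cobordisms, and no basis theorem is needed. Among related ideas, Naisse and Vaz \cite{NV18} remove the non-associativity of the odd arc algebra by a twist, Scaduto \cite{Sca15} handles the signs of the odd theory with homology orientations, and checkerboard colourings appear already in \cite[\S2]{ORS13}.

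\section{A reminder on odd Khovanov homology}\label{sec:recap}

For a closed $1$-manifold $S$ in the plane, let $\Lambda^\ast(S)$ be the exterior algebra over $\Z$ on its circles. If there are $m$ circles, then $\Lambda^r(S)$ has $q$-degree $m-2r$.

A \emph{saddle} $U\colon S\to S'$ is the surgery along an oriented arc which meets $S$ in its endpoints. Write $a_t,a_h$ for the circles of $S$ at the tail and head of the arc, and $a_l,a_r$ for the circles of $S'$ on its left and right. If $a_t\neq a_h$, then $U$ is a \emph{merge}. We then put $s(U)=0$ and let $\cF(U)\colon\Lambda^\ast(S)\to\Lambda^\ast(S')$ identify $a_t$ with $a_h$. Otherwise $U$ is a \emph{split}. We then put $s(U)=1$ and let $\cF(U)$ be left multiplication by $a_l-a_r$, where the old circle may be replaced by either of the new ones.

Two disjoint arcs on $S$ span a square with paths $V'U$ and $U'V$. Here $V'$ is $V$ performed after $U$, and $U'$ is $U$ performed after $V$. We call the pair \emph{ordinary} if $s(U')=s(U)$ and $s(V')=s(V)$. A merge changes the type of another saddle only if both join the same two circles, and a split does so only if it separates the ends of the other arc. So there are just two kinds of \emph{exceptional} pairs.
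\begin{itemize}
\item A \emph{double edge} consists of two arcs joining the same two circles. It is \emph{parallel} if both arrows start on the same circle. In that case, after both surgeries, the left circle of each arc is the right circle of the other.
\item A \emph{ladybug} consists of two arcs on opposite sides of one circle, with alternating endpoints. It has \emph{type X} if each arc runs from the right circle of the other to its left circle. Reversing one arrow gives \emph{type Y}.
\end{itemize}
The commutation chart of \cite{ORS13}, in the conventions of \cite[\S2]{Sch22}, is summarized by the sign
\begin{equation}\label{eq:c}
c(U,V)=\begin{cases}
(-1)^{s(U)s(V)} & \text{for an ordinary pair,}\\
-1 & \text{for a parallel double edge or a ladybug of type X,}\\
+1 & \text{for the other exceptional pairs.}
\end{cases}
\end{equation}
Thus $c=-1$ for the types called A and X there, and $c=1$ for the types C and Y.

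Let $\cD$ be an oriented link diagram with $n_+$ positive and $n_-$ negative crossings, and put $n=n_++n_-$. Order the crossings, and at each one orient the arc leading from the $0$-smoothing to the $1$-smoothing. This places a closed $1$-manifold $S_v$ at each vertex $v\in\{0,1\}^n$ of the hypercube, and a saddle on each edge. A \emph{sign assignment} is a function $\varepsilon$ from the edges to $\{\pm1\}$ whose product around each face is $-c$. Given $\varepsilon$, we form the cochain complex
\[
C^h(\cD,\varepsilon)=\bigoplus_{v_1+\dots+v_n=h}\Lambda^\ast(S_v)\{h\},
\]
whose coboundary has the components $\varepsilon(U)\cF(U)$. Here $\{h\}$ raises the $q$-degree by $h$. After shifting the homological degree by $-n_-$ and the $q$-degree by $n_+-2n_-$, its cohomology depends only on the link \cite[Thm.~1.3]{ORS13}. This is odd Khovanov homology.

\section{Chronological cobordisms}

We recall the categories of \cite[\S3]{Sch22}, which are based on \cite[\S11]{Put14}. Let $B$ be a compact surface in the plane and $\dot B\subset\partial B$ a finite set. A \emph{smoothing} is a compact $1$-manifold $S\subset B$ with boundary $\dot B$. A \emph{closure} is a compact $1$-manifold $X$ outside the interior of $B$ with the same boundary. Corners of $S\cup X$ are tacitly rounded.

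A \emph{chronological cobordism} between smoothings is a surface in $B\times[0,1]$ which is vertical near $\partial B$, and on which the height is a Morse function. It carries finitely many dots and an arrow at each saddle, and its critical points and dots have distinct heights. We identify cobordisms that are isotopic through chronological cobordisms. Each one is then a composite of \emph{moves}: saddles, births, deaths, dots, and cylinders, the last being traces of isotopies. Their degrees are $1,-1,-1,2$, and $0$, and degrees add under composition. A move is a product outside its \emph{support}, and two moves with disjoint supports span a square $V'U$, $U'V$ as before.

Fix a closure $X$. For saddles we compute $s$ and $c$ in $S\cup X$. We put $s=1$ for deaths and dots, and $s=0$ for births and cylinders. A pair of disjoint moves which are not both saddles is always ordinary, and \eqref{eq:c} defines $c$ for it too.

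\begin{definition}
Consider the category whose objects are pairs $(S,q)$ of a smoothing and an integer, and whose morphisms $(S,q)\to(S',q')$ are integral combinations of chronological cobordisms of degree $q'-q$. Let $\cC_X(B)$ be obtained from it by adding formal direct sums and imposing the following relations.
\begin{itemize}
\item[(R1)] $V'U=c(U,V)\,U'V$ for disjoint moves $U$ and $V$.
\item[(R2)] Reversing the arrow of a saddle $U$ multiplies it by $(-1)^{s(U)}$.
\item[(R3)] Two successive dots on one component give $0$. If $\bir,\dea,\dt$ denote the birth, death, and dotting of a circle bounding an empty disc in $B$, then
\[
\dea\bir=0,\qquad \dea\dt\bir=1,\qquad \dt\bir\dea+\bir\dea\dt=1.
\]
\item[(R4)] A birth followed by a merge whose arrow points to the new circle is the identity. So is a split which cuts off a small circle on the left of its arrow, followed by the death of that circle.
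\end{itemize}
\end{definition}

This is the category $\Z\mathrm{Chr}_{\bullet/X}(B,\dot B)$ of \cite{Sch22}. We have collected in (R1) all the rules for exchanging the heights of two critical points or dots. The arrow on the merge in (R4) is immaterial by (R2).

Put $\cF(S,q)=\Lambda^\ast(S\cup X)\{q\}$. On saddles $\cF$ is defined as in Section~\ref{sec:recap}, and a cylinder relabels the circles. For a circle $a$, a dot acts by left multiplication by $a$. Its birth is $x\mapsto x$ and its death is $x+a\wedge y\mapsto y$, where $x$ and $y$ do not involve $a$. The next lemma is well known, and we include the verification for completeness.

\begin{lemma}\label{lm:tqft}
$\cF$ is a functor from $\cC_X(B)$ to graded abelian groups.
\end{lemma}

\begin{proof}
The relations (R2)--(R4) are read off from the formulas, and (R1) is clear for cylinders. Next let each of $U,V$ be a saddle or a dot. Mark enough points on the strands that the four groups of the square are quotients of the exterior algebra on these points. Each map $\cF(U)$ is then induced by left multiplication by an element of degree $s(U)$. For an ordinary pair the same element serves on opposite edges, which gives (R1). For a double edge each composite is multiplication by $a_l-a_r$ for the arc used last, so the two differ by $c(U,V)$. For a ladybug both composites vanish.

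Finally, a move $U$ disjoint from the birth or death of $a$ acts by
\[
x+a\wedge y\mapsto \cF(U)x+(-1)^{s(U)}a\wedge\cF(U)y.
\]
This gives (R1) in the remaining cases.
\end{proof}

\section{Signs from white regions}\label{sec:signs}

In this section all smoothings and moves are closed up with $X$, without a change of notation. Colour the regions of the complement of $S$ black and white, so that the unbounded region is white and the colour changes across each circle. A move does not affect the colours outside its support. Each circle $a$ borders exactly one white region, which we denote by $[a]$.

Let $M(S)$ be the free abelian group on the white regions, and let $w(S)$ be its rank. For a move $U\colon S\to S'$ we define $t(U)$ and the \emph{parity} $|U|$ in $\Z/2\Z$ by
\[
t(U)=w(S')-w(S),\qquad |U|=s(U)+t(U).
\]
The table below names a \emph{fine end} of $U$, and a vector $u$ in the group $M$ at that end. In every case the group at the other end is canonically $M/u$.
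\[
\begin{array}{|l|c|c|c|}
\hline
\text{move } U & \text{fine end} & u & |U|\\
\hline\hline
\text{saddle, arc in a white region} & S' & [a_r]-[a_l] & 0\\
\text{saddle, arc in a black region} & S & [a_h]-[a_t] & 1\\
\text{birth of a white disc } z & S' & z & 1\\
\text{death of a white disc } z & S & z & 0\\
\text{birth of a black disc, or cylinder} & S' & 0 & 0\\
\text{death of a black disc, or dot} & S & 0 & 1\\
\hline
\end{array}
\]
The parities of the saddles come from the Jordan curve theorem. A white arc divides its region exactly when $a_h=a_t$, so $t=s$. For a black arc we have $[a_h]=[a_t]$ exactly when $a_h=a_t$, so $t=1+s$.

Note that $u$ is primitive if $t(U)=1$, and zero otherwise. Most importantly, \emph{the parity of a move depends only on the colours in its support}, although $s$ and $t$ depend on the closure.

Choose once and for all a generator of $\det M(S)=\Lambda^{w(S)}M(S)$ for every closed $1$-manifold $S$ in the plane. A move gives an isomorphism $\det(M/u)\to\det M$, namely $x\mapsto u\wedge x$ if $u\neq0$, and the identity if $u=0$. Let $\eta(U)=\pm1$ be its sign with respect to the chosen generators.

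\begin{definition}
For a move $U\colon S\to S'$ put
\[
\lambda(U)=(-1)^{s(U)w(S)}\,\eta(U).
\]
For a composite $W$ of moves, $\lambda(W)$ is the product of their signs and $|W|$ is the sum of their parities.
\end{definition}

The generator at an intermediate level enters $\lambda(W)$ twice, and so cancels. Apart from the generators at the two ends, $\lambda(W)$ therefore depends only on the sequence of types of the moves and on what they do to the white regions. These data are preserved by isotopies through chronological cobordisms, so $\lambda(W)$ and $|W|$ are well defined.

\begin{lemma}\label{lm:square}
For disjoint moves $U$ and $V$ we have
\[
\lambda(U)\lambda(V')\lambda(V)\lambda(U')=(-1)^{|U||V|}\,c(U,V).
\]
\end{lemma}

\begin{proof}
One corner of the square is fine for both moves. Let $M$ be the group at this corner, and let $u,v\in M$ be the two vectors. The other corners have the groups $M/u$, $M/v$, and $M/(u,v)$, and the other two edges carry the images of $u$ and $v$. Opposite edges have the same parity. So the pair is exceptional exactly when $t$ differs on two opposite edges, that is, when $u=\pm v\neq0$.

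We always have $s(U)+s(V')=s(V)+s(U')$. Hence the factors $(-1)^{sw}$ of the four edges multiply to $(-1)^e$, where
\[
e=s(V')t(U)+s(U')t(V).
\]

Suppose that the pair is ordinary. Then either one of $u,v$ is zero and the four signs $\eta$ multiply to $1$, or $u,v$ are independent and they multiply to $-1$, because $u\wedge v=-v\wedge u$. So the left-hand side is $(-1)^{t(U)t(V)+e}$. This is the required sign, since
\[
t(U)t(V)+s(V)t(U)+s(U)t(V)=|U||V|+s(U)s(V)\quad\text{in }\Z/2\Z.
\]

Now suppose that $u=\theta v\neq0$ with $\theta=\pm1$. Then $M/u=M/v=M/(u,v)$, and the four signs $\eta$ multiply to $\theta$. Moreover $e=0$. Indeed, for a ladybug $U'$ and $V'$ are merges, while the arcs of a double edge lie in one region, so that $t(U)=t(V)$ and $s(U')=s(V')$. It remains to show that $\theta=(-1)^{|U||V|}c(U,V)$. Reversing one arrow changes the sign of both sides, so we may assume $c(U,V)=-1$. We need $\theta=1$ if both arcs are black, and $\theta=-1$ otherwise; see Figure~\ref{fig:exceptional}.

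In a white parallel double edge the left circle of each arc is the right circle of the other, so $u=-v$. In a black parallel double edge the arcs have the same head and tail circles, so $u=v$. In a ladybug of type X, let $U$ be the white arc. The black arc $V$ runs from the right circle $a_r$ of $U$ to its left circle $a_l$, so $v=[a_l]-[a_r]=-u$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth]
\draw[very thick,fill=gray!30] (0,0) circle (0.45);
\draw[very thick,fill=gray!30] (1.6,0) circle (0.45);
\draw[->] (0.4,0.2) -- (1.2,0.2);
\draw[->] (0.4,-0.2) -- (1.2,-0.2);
\node at (0.8,-1.1) {$u=-v$};
\fill[gray!30] (3.2,-0.75) rectangle (6.4,0.95);
\draw[very thick,fill=white] (4,0) circle (0.45);
\draw[very thick,fill=white] (5.6,0) circle (0.45);
\draw[->] (4.4,0.2) -- (5.2,0.2);
\draw[->] (4.4,-0.2) -- (5.2,-0.2);
\node at (4.8,-1.1) {$u=v$};
\fill[gray!30] (7.5,-0.75) rectangle (9.7,0.95);
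\draw[very thick,fill=white] (8.6,0) circle (0.45);
\draw[->] (8.6,-0.45) -- (8.6,0.45);
\draw[->] (8.92,0.32) -- (8.92,0.55) to[out=90,in=90] (8.28,0.55) -- (8.28,0.32);
\node at (8.6,-1.1) {$u=-v$};
\end{tikzpicture}
\caption{\label{fig:exceptional}The exceptional pairs with $c=-1$, up to diffeomorphisms of the sphere that preserve orientation and colours.}
\end{figure}

\section{Recovering the tensor product}

Let $\cS(B)$ be defined like $\cC_X(B)$, with (R3) and (R4) unchanged, but with (R1) and (R2) replaced by the following.
\begin{itemize}
\item[(S1)] $V'U=(-1)^{|U||V|}\,U'V$ for disjoint moves $U$ and $V$.
\item[(S2)] Reversing the arrow of a saddle $U$ multiplies it by $(-1)^{|U|}$.
\end{itemize}
The closure enters this definition only through the colours inside $B$.

\begin{proposition}\label{prop:local}
The rule $\Phi(W)=\lambda(W)W$, together with the identity on objects, defines an isomorphism of categories $\Phi\colon\cC_X(B)\to\cS(B)$.
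\end{proposition}

\begin{proof}
Before any relations are imposed, $\Phi$ is an automorphism. It turns (R1) into (S1) by Lemma~\ref{lm:square}. Reversing an arrow negates $u$, and so multiplies $\lambda(U)$ by $(-1)^{t(U)}$. Hence $\Phi$ turns (R2) into (S2).

Relations saying that one cobordism is zero are unaffected. It remains to see that $\lambda=1$ on the other cobordisms in (R3) and (R4). For $\dea\dt\bir$, $\dt\bir\dea$, and $\bir\dea\dt$ this holds because $\eta(\bir)=\eta(\dea)$, and $\dt$ and $\dea$ have the same source. In (R4), if the small disc is black, then both vectors vanish and both moves have the same $s$ and $w$, so $\lambda=1$. If it is a white disc $z$, let $y$ be the white region across the neighbouring strand. Since $y\wedge x=0$ for $x\in\det M(S)$, we may ignore $y$ when computing $\eta$. The birth and the merge have the vectors $z$ and $z-y$, and $s=0$, so $\lambda=1$. The split and the death have the vectors $y-z$ and $z$, which gives $\lambda=(-1)\cdot(-1)^{w+(w+1)}=1$.
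\end{proof}

We now return to the diagram $\cD$. Choose compact planar surfaces $\emptyset=B_0\subset B_1\subset\dots\subset B_n$, with boundaries transverse to $\cD$, such that $B_i$ contains small discs around the first $i$ crossings and misses those around the others. The surfaces used in \cite[\S6]{Sch22} are one such choice. Put $\dot B_i=\partial B_i\cap\cD$. Let $X_i$ be the part of $\cD$ outside $B_i$, with all its crossings given the $0$-smoothing.

A smoothing $S$ in $B_i$ extends along $\cD$ to two smoothings $S_0$ and $S_1$ in $B_{i+1}$, according to how the next crossing is smoothed. A cobordism $W$ extends by products to $W_0$ and $W_1$. The new crossing gives a saddle
\[
\sigma_S\colon(S_0,q)\to(S_1,q+1).
\]
Its parity does not change when $S$ undergoes a move in $B_i$, so we write $|\sigma|$ for it.

\begin{lemma}\label{lm:glue}
The rules
\begin{align*}
\hat F_i(S,q)&=(S_0,q), & \hat F_i(W)&=W_0,\\
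\hat G_i(S,q)&=(S_1,q+1), & \hat G_i(W)&=(-1)^{|W||\sigma|}\,W_1
\end{align*}
define functors $\cS(B_i)\to\cS(B_{i+1})$, and $\sigma$ is a natural transformation from $\hat F_i$ to $\hat G_i$.
\end{lemma}

\begin{proof}
We have $S\cup X_i=S_0\cup X_{i+1}$, and $S_1\cup X_{i+1}$ differs from this only near the new crossing. All three therefore have the same colours in $B_i$, and both extensions take relations to relations. The additional sign does no harm, since all terms of a relation have the same parity. Naturality is (S1).
\end{proof}

Given a natural transformation $\sigma$ between additive functors $F$ and $G$, the \emph{mapping cone} of a cochain complex $(C,\delta)$ is
\[
F(C^h)\oplus G(C^{h-1}),\qquad\text{with coboundary}\quad
\begin{pmatrix}F(\delta)&0\\ \sigma&-G(\delta)\end{pmatrix}.
\]
A cochain map $f$ induces $F(f)\oplus G(f)$, and a homotopy $H$ induces $F(H)\oplus-G(H)$. So this construction preserves homotopy equivalences. For $\hat F_i$ and $\hat G_i$ the cone is simply the tensor product of $C$ with the two-term complex of the new crossing, with Koszul signs for both homological degree and parity. We call it the \emph{tensor product} in that case.

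\section{The Algorithm}

Sch\"utz's functors $F_i,G_i\colon\cC_{X_i}(B_i)\to\cC_{X_{i+1}}(B_{i+1})$ agree with $\hat F_i,\hat G_i$ on objects. On a move $U\colon S\to S'$ they are given by
\[
F_i(U)=U_0,\qquad G_i(U)=c(U_0,\sigma_S)\,U_1,
\]
and they are extended multiplicatively and linearly. By \eqref{eq:c}, the sign is $1$ for a birth or a cylinder and $(-1)^{s(\sigma_S)}$ for a death or a dot. For a saddle it is $-1$ in types A and X, and $1$ in types C and Y. These are the three rules of \cite[\S6]{Sch22}.

\begin{theorem}\label{thm:main}
The functors $F_i$ and $G_i$ are well defined, and $\sigma$ is a natural transformation from $F_i$ to $G_i$. Up to multiplying summands by signs, $\Phi$ takes the mapping cone of a complex $C$ to the tensor product of $\Phi(C)$ with the new crossing.
\end{theorem}

\begin{proof}
Let $W\colon S\to S'$ be a composite of moves. Apply Lemma~\ref{lm:square} to each move and the saddle $\sigma$, and multiply. The signs of $\sigma$ at intermediate levels cancel in pairs, leaving
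\[
G_i(W)=\lambda(\sigma_S)\lambda(\sigma_{S'})\,(-1)^{|W||\sigma|}\,\lambda(W_0)\lambda(W_1)\,W_1.
\]
As $W$ and $W_0$ have the same closure, $\lambda(W_0)=\lambda(W)$. Therefore
\begin{equation}\label{eq:conj}
F_i(W)=\Phi^{-1}\hat F_i\Phi(W),\qquad
G_i(W)=\lambda(\sigma_S)\lambda(\sigma_{S'})\,\Phi^{-1}\hat G_i\Phi(W).
\end{equation}
The right-hand sides are functors by Proposition~\ref{prop:local} and Lemma~\ref{lm:glue}, since the extra sign is just conjugation by $\lambda(\sigma_S)$ on objects. Naturality is (R1). Finally $\Phi(\sigma_S)=\lambda(\sigma_S)\sigma_S$. So by \eqref{eq:conj}, multiplying each summand $G_i(S,q)$ by $\lambda(\sigma_S)$ identifies the image of the cone with the tensor product.
\end{proof}

The algorithm starts with the complex $D_0$ consisting of $(\emptyset,0)$ in homological degree $0$. To pass from $D_i$ to $D_{i+1}$, it takes the mapping cone for $\sigma\colon F_i\to G_i$ and then applies the following two simplifications as often as desired.
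\begin{enumerate}
\item \emph{Delooping.} If a circle $a$ bounds an empty disc in $B_{i+1}$, replace $(S\sqcup a,q)$ by $(S,q-1)\oplus(S,q+1)$. By (R3), the column $(\dea,\dea\dt)$ is an isomorphism between them, and its inverse is the row $(\dt\bir,\bir)$.
\item \emph{Gaussian elimination.} If a coboundary $A\oplus K\to A'\oplus K'$ has the matrix $\left(\begin{smallmatrix}\phi&\alpha\\ \beta&\gamma\end{smallmatrix}\right)$ with $\phi$ invertible, delete $A$ and $A'$ and replace $\gamma$ by $\gamma-\beta\phi^{-1}\alpha$. In any additive category the result is homotopy equivalent to the original complex \cite{BN07}.
\end{enumerate}

\begin{theorem}\label{thm:algorithm}
There is a sign assignment $\varepsilon$ such that $\cF(D_n)$ is homotopy equivalent to $C^\ast(\cD,\varepsilon)$ as a $q$-graded complex. In particular, after the standard shifts it computes odd Khovanov homology.
\end{theorem}

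\begin{proof}
The simplifications are homotopy equivalences, and cones preserve these. So by Theorem~\ref{thm:main} and induction, $\Phi(D_n)$ is homotopy equivalent to the iterated tensor product $T$ of the $n$ crossings.

Let $p_j$ be the parity of the saddle at the $j$-th crossing. It is the same at all vertices of the hypercube. The complex $T$ is the hypercube of smoothings, in which an edge $U$ in direction $k$ starting at the vertex $v$ carries the sign
\[
\kappa(U)=\prod_{j>k,\ v_j=1}(-1)^{1+p_kp_j}.
\]
Hence $\Phi^{-1}(T)$ is the hypercube with the signs $\varepsilon=\lambda\kappa$. Around a face with directions $k<j$, the product of $\kappa$ is $-(-1)^{p_kp_j}$, and the product of $\lambda$ is $(-1)^{p_kp_j}c$ by Lemma~\ref{lm:square}. The product of $\varepsilon$ is thus $-c$, so $\varepsilon$ is a sign assignment. Now apply the functor $\cF$ of Lemma~\ref{lm:tqft}.
\end{proof}

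\begin{remark}
Without simplifications, the cones produce the edge signs of \cite[Lm.~4.2]{Sch22}. By Theorem~\ref{thm:main} these differ from $\lambda\kappa$ only by signs at the vertices, so they form a sign assignment as well. The case of \cite[Lm.~2.1]{ORS13} used in \cite{Sch22} also follows. Multiplying Lemma~\ref{lm:square} over the six faces of a cube shows that an even number of them have $c=-1$.
\end{remark}

\begin{remark}
Since (R3) holds in $\cS(B_i)$, the whole algorithm can be run in these categories, with the tensor product in place of the cone. One applies $\cF\Phi^{-1}$ once, at the end. During the scan, the signs for a new crossing then depend only on colours, and one never has to decide whether a saddle closes up to a merge or a split.
\end{remark}

\begin{thebibliography}{ORS13}

\bibitem[BN05]{BN05}
D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

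\bibitem[BN07]{BN07}
D.~Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications \textbf{16} (2007), 243--255.

\bibitem[Kho00]{Kho00}
M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[NP20]{NP20}
G.~Naisse and K.~Putyra, \emph{Odd Khovanov homology for tangles}, arXiv:2003.14290.

\bibitem[NV18]{NV18}
G.~Naisse and P.~Vaz, \emph{Odd Khovanov's arc algebra}, Fund. Math. \textbf{241} (2018), 143--178.

\bibitem[ORS13]{ORS13}
P.~Ozsv\'ath, J.~Rasmussen, and Z.~Szab\'o, \emph{Odd Khovanov homology}, Algebr. Geom. Topol. \textbf{13} (2013), 1465--1488.

\bibitem[Put14]{Put14}
K.~Putyra, \emph{A 2-category of chronological cobordisms and odd Khovanov homology}, Banach Center Publ. \textbf{103} (2014), 291--355.

\bibitem[Sca15]{Sca15}
C.~Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. \textbf{8} (2015), 744--810.

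\bibitem[Sch22]{Sch22}
D.~Sch\"utz, \emph{A scanning algorithm for odd Khovanov homology}, Algebr. Geom. Topol. \textbf{22} (2022), 1287--1324. Numbering as in arXiv:2008.07410.

\bibitem[Sch25]{Sch25}
L.~Schelstraete, \emph{Rewriting modulo in diagrammatic algebras and application to categorification}, arXiv:2502.03028.

\bibitem[SV23]{SV23}
L.~Schelstraete and P.~Vaz, \emph{Odd Khovanov homology and higher representation theory}, arXiv:2311.14394.

\bibitem[Vaz20]{Vaz20}
P.~Vaz, \emph{Not even Khovanov homology}, Pacific J. Math. \textbf{308} (2020), 223--256.

\end{thebibliography}

\end{document}
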